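\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\bU}{\bar{\mathscr U}}
\newcommand{\bV}{\bar{\mathscr V}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
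\allowdisplaybreaks

\title{\textbf{Impulse games with unrelated costs: extremal solutions of the double-obstacle problem and existence of the value}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the finite-horizon zero-sum game in which two players shift a diffusion by impulses. The costs are only assumed to be bounded away from zero and uniformly continuous in time. We prove that the lower and upper value functions are the smallest and the largest viscosity solution of the associated double-obstacle quasi-variational inequality. They may differ. However, they coincide after a constant $\lambda$ is added to one of the costs, for all but countably many $\lambda$. They also coincide under a condition on the costs alone, which is strictly weaker than Cosso's hypotheses. For fixed plus proportional costs on opposite cones, the game has a value for all data if and only if the two players do not have the same pair of cost coefficients.
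\end{abstract}

\section{Introduction}
Fleming and Souganidis \cite{FS} showed how to obtain the value of a zero-sum stochastic differential game played with Elliott--Kalton strategies. Both value functions solve a Hamilton-Jacobi-Bellman-Isaacs (HJBI) equation, and a comparison theorem identifies them. Games in which one player uses impulses and the other a continuous control were treated in this way by F.~Zhang \cite{FZ}, Azimzadeh \cite{Az} and Perninge \cite{P1}.

The game in which both players use impulses was studied by Cosso \cite{Co}. Player I adds vectors $y\in\sU$ to a diffusion at cost $c(t,y)$, and player II adds vectors $z\in\sV$ at cost $\chi(t,z)$. Each cost is paid to the opponent, and player II has priority when both act at once. The main theorem of \cite{Co} states that the game has a value, which is the unique solution of a double-obstacle quasi-variational inequality. It assumes that $\sV\subset\sU$ are convex cones, that the costs are nonincreasing in time, that $\chi$ is strictly subadditive, and that
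\begin{equation}\label{E:Cosso}
c(t,y_1+z+y_2)\le c(t,y_1)-\chi(t,z)+c(t,y_2)-q(t)
\end{equation}
for some $q(t)>0$. This excludes, for instance, two players who push in opposite directions.

L.~Zhang \cite{LZ} approached the game through backward equations. El Asri and Mazid \cite{EM} dropped the monotonicity in time, for subadditive costs on nested cones, with rational action times and no terminal impulse. The inequality \eqref{E:Cosso} is not among the standing hypotheses of the arXiv version of \cite{EM}, but it is assumed again in \cite{EZ}. Example \ref{X:ex} shows that uniqueness fails if it is simply omitted. The closest recent work is that of Perninge \cite{P2,P3}, who proves uniqueness and the existence of a value with state-dependent costs. He assumes a no-free-loop condition of the type used for switching games \cite{DHM}, compact action sets, and impulses that never send $x$ outside the ball of radius $\max(K,|x|)$. The last assumption excludes translations, so neither of the models in \cite{P3} and \cite{Co} contains the other.

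We keep the model of \cite{Co} and remove its structural hypotheses. The action sets are arbitrary, and the costs need not be subadditive, monotone or related to each other. We prove the following.
\begin{enumerate}[(1)]
\item The lower value $V^-$ is the smallest solution of the HJBI equation and the upper value $V^+$ is the largest. Hence the game has a value \emph{if and only if} the equation has only one solution (Theorem \ref{T:Ext}).
\item For any data, the game with costs $(c+\lambda,\chi)$ has a value for all but countably many $\lambda$ (Theorem \ref{T:Gen}). Exceptional values of $\lambda$ do occur (Proposition \ref{P:Mirror}).
\item The game has a value if at most countably many times are \emph{critical}, a property of the costs alone (Theorem \ref{T:Comp}). Under the hypotheses of \cite{Co} no time is critical.
\item Let $\sV=-\sU\ne\{0\}$ be convex cones, $c=c_0+c_1|y|$ and $\chi=\chi_0+\chi_1|z|$. The game has a value for all dynamics and payoffs \emph{if and only if} $(c_0,c_1)\ne(\chi_0,\chi_1)$ (Corollary \ref{C:Affine}).
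\end{enumerate}
Statement (4) cannot be obtained from a no-free-loop condition, because closed loops of zero net cost exist whenever $c_1\neq\chi_1$. Outside the class in (4), we do not claim that the condition in (3) is necessary. We do not treat state-dependent costs or unbounded coefficients.

Several ideas come from earlier work. Conditional values are used as in Buckdahn and Li \cite{BL}, although we compare them with deterministic values by a different argument. Strategies were built from viscosity sub- and supersolutions by \'Swi\c{e}ch \cite{Sw}. Extremal solutions and summable error tolerances appear in the tug-of-war games of \cite{PSSW}. Moving a maximum point by almost optimal impulses is the idea of \cite[Lemma 6.1]{Co}, and making an obstacle inequality strict by a perturbation goes back at least to \cite{Is}. The importance of commuting impulses is stressed in \cite{P3}.

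Section \ref{S:Game} defines the game, and Section \ref{S:Reg} contains the basic estimates. Section \ref{S:DPP} proves the dynamic programming principle and deduces continuity in time. Statement (1) is proved in Section \ref{S:HJBI}, and statements (2)--(4) in Section \ref{S:Uniq}.

\section{The Stochastic Differential Game}\label{S:Game}
Let $W$ be the coordinate process on the $d$-dimensional Wiener space $(\Omega,\F,\PP)$ over $[0,T]$, and let $(\F_t)$ be its completed filtration. We write $\E_t$ and $\PP_t$ for conditioning on $\F_t$, and $\|\cdot\|$ for the supremum norm. BUC means bounded and uniformly continuous. A \emph{modulus} is a finite nondecreasing function on $[0,\infty)$ that tends to $0$ at $0$. The action sets $\sU,\sV\subset\R^n$ are nonempty Borel sets. The following assumptions hold throughout.
\begin{description}
\item[(H$_{b,\sigma}$)] $b\colon[0,T]\times\R^n\to\R^n$ and $\sigma\colon[0,T]\times\R^n\to\R^{n\times d}$ are bounded, continuous, and Lipschitz in $x$ uniformly in $t$.
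\item[(H$_{f,g}$)] $f\colon[0,T]\times\R^n\to\R$ and $g\colon\R^n\to\R$ are BUC.
\item[(H$_{c,\chi}$)] $c\colon[0,T]\times\sU\to[k,\infty)$ and $\chi\colon[0,T]\times\sV\to[k,\infty)$ are Borel, where $k>0$. For some modulus $\omega$,
\[
c(t,y)\le\big(1+\omega(|t-s|)\big)c(s,y),\qquad \chi(t,z)\le\big(1+\omega(|t-s|)\big)\chi(s,z).
\]
\end{description}
The last inequalities hold if the costs are continuous in time uniformly in the action.

\begin{definition}\label{D:Control}
A \emph{control} of player I on $[t,T]$ is a sequence $u=(\tau_m,\xi_m)_{m\ge1}$ of nondecreasing stopping times $\tau_m$ with values in $[t,T]\cup\{\infty\}$ and of $\F_{\tau_m}$-measurable $\xi_m\in\sU$, such that $\E\sum_{\tau_m\le T}c(\tau_m,\xi_m)<\infty$. Its \emph{impulses} are the pairs with $\tau_m\le T$. Controls $v=(\rho_m,\eta_m)_{m\geq1}$ of player II are defined in the same way with $\sV$ and $\chi$. The two sets of controls are denoted by $\mathcal U_t$ and $\mathcal V_t$, and $\emptyset$ is the control without impulses.

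Let $D(u,u')$ be the first time at which the lists of impulses of $u$ and $u'$ differ, with $D=\infty$ if they never do. A \emph{strategy} of player II is a map $\beta\colon\mathcal U_t\to\mathcal V_t$ such that $D(\beta(u),\beta(u'))\ge D(u,u')$ a.s.\ for all $u,u'$. These maps form the set $\mathcal B_t$. The set $\mathcal A_t$ of strategies of player I is defined symmetrically.
\end{definition}

\begin{rmk}
Since $D(u,u')$ is a stopping time, this is the usual nonanticipativity: controls that agree before a stopping time receive answers that agree before it. We depart from \cite{Co} in two conventions, both needed for the gain to be well defined. We require a finite expected cost instead of a finite expected number of impulses, which is the same for bounded costs. We also compare controls as lists of impulses, and not as step functions up to Lebesgue-null sets.
\end{rmk}

For an $\F_t$-measurable initial state $X_{t-}=\zeta$, the state solves
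\[
X_s=\zeta+\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dW_r+\sideset{}{'}\sum_{\tau_m\le s}\xi_m+\sum_{\rho_m\le s}\eta_m .
\]
The prime restricts the sum to the \emph{effective} impulses of player I, those for which $\tau_m$ differs from every $\rho_j$. The others are \emph{cancelled}. The gains of player I on $[t,s)$ and on $[t,T]$ are
\begin{align*}
\Gamma_{t,s}(\zeta;u,v)&=\int_t^sf(r,X_r)\,dr-\sideset{}{'}\sum_{\tau_m<s}c(\tau_m,\xi_m)+\sum_{\rho_m<s}\chi(\rho_m,\eta_m),\\
\Gamma_t(\zeta;u,v)&=\int_t^Tf(r,X_r)\,dr-\sideset{}{'}\sum_{\tau_m\le T}c(\tau_m,\xi_m)+\sum_{\rho_m\le T}\chi(\rho_m,\eta_m)+g(X_T).
\end{align*}
With $J(t,x;u,v)=\E\,\Gamma_t(x;u,v)$, the lower and upper value functions are
\[
V^-(t,x)=\inf_{\beta\in\mathcal B_t}\sup_{u\in\mathcal U_t}J(t,x;u,\beta(u)),\qquad
V^+(t,x)=\sup_{\alpha\in\mathcal A_t}\inf_{v\in\mathcal V_t}J(t,x;\alpha(v),v).
\]
The game \emph{has a value} if $V^-=V^+$ everywhere.

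A player may make several impulses at one instant. A \emph{move} of player I at time $t$ is a nonempty finite list $y_1,\dots,y_m\in\sU$. Its \emph{displacement} is $\sum y_i$ and its \emph{cost} is $\sum c(t,y_i)$. Let $\bU$ be the set of displacements, and let $\bar c(t,y)$ be the infimum of the costs of the moves with displacement $y$. Define $\bV$ and $\bar\chi$ likewise. Then $\bar c$ and $\bar\chi$ are subadditive and at least $k$. For subadditive costs on convex cones, as in \cite{Co,EM}, the bars can be dropped. For a BUC function $\varphi$ on $\R^n$ put
\begin{align*}
\M_t\varphi(x)&=\sup_{y\in\bU}\,[\varphi(x+y)-\bar c(t,y)],&\hM_t\varphi&=\max\{\varphi,\M_t\varphi\},\\
\N_t\varphi(x)&=\inf_{z\in\bV}\,[\varphi(x+z)+\bar\chi(t,z)],&\hN_t\varphi&=\min\{\varphi,\N_t\varphi\}.
\end{align*}
We call $\varphi$ a \emph{$t$-potential} if it is BUC and $\M_t\varphi\le\varphi\le\N_t\varphi$. For a function $w(t,x)$ we write $w(t)=w(t,\cdot)$ and $\M w(t,x)=\M_t[w(t)](x)$, and similarly for the other operators.

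Let $\mathcal Lw=\langle b,\nabla w\rangle+\frac12\mathrm{tr}[\sigma\sigma'\nabla^2w]$. The HJBI equation is
\begin{equation}\label{E:HJBI}
\begin{cases}
\max\big\{\min[-\partial_tV-\mathcal LV-f,\;V-\M V],\;V-\N V\big\}=0&\text{on }[0,T)\times\R^n,\\
V(T)=G,
\end{cases}
\end{equation}
where
\[
G=\hM_Tg_1,\qquad g_1=\min\{\N_Tg,\hM_Tg\}.
\]
If $g$ is a $T$-potential, which is the usual hypothesis of no terminal impulse, then $G=g$.

The four operators are monotone and commute with translations and with the addition of constants. Hence they are nonexpansive and preserve moduli of continuity. Moreover, $\M_t$ distributes over maxima and $\N_t$ over minima. We need three further properties. Let $k_1<\infty$ be an upper bound for $\inf_yc(t,y)$ and $\inf_z\chi(t,z)$ on $[0,T]$, and put $K_\varphi=2\|\varphi\|+k_1$.

\begin{lemma}\label{L:Op}
\begin{enumerate}[\upshape(i)]
\item $\M_t\M_t\le\M_t$ and $\N_t\N_t\ge\N_t$. Hence $\M_t\hM_t=\M_t$ and $\N_t\hN_t=\N_t$.
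\item If $\varphi\le\N_t\varphi$, then $\M_t\varphi\le\N_t\M_t\varphi$, and $\hM_t\varphi$ is a $t$-potential.
\item If $y_1,\dots,y_m\in\sU$ with $m\ge1$, and $|t_i-t|\le h$, then
\[
\varphi\Big(x+\sum y_i\Big)-\sum c(t_i,y_i)\le\M_t\varphi(x)+K_\varphi\,\omega(h).
\]
In particular $\|\M_t\varphi-\M_s\varphi\|\le K_\varphi\,\omega(|t-s|)$. The symmetric statements hold for $\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the subadditivity of $\bar c$ and $\bar\chi$. For (ii), subtract $\bar c(t,y)$ from both sides of $\varphi(x+y)\le\varphi(x+z+y)+\bar\chi(t,z)$ and take the supremum over $y$. This gives $\M_t\varphi\le\N_t\M_t\varphi$, and therefore $\hM_t\varphi\le\N_t\hM_t\varphi$. The inequality $\M_t\hM_t\varphi\le\hM_t\varphi$ follows from (i).

For (iii), let $\ell=\sum c(t_i,y_i)$. If $\ell\le K_\varphi$, then $\bar c(t,\sum y_i)\le\ell+K_\varphi\omega(h)$. If $\ell>K_\varphi$, the left-hand side is at most $-\|\varphi\|-k_1\le\M_t\varphi(x)$.
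\end{proof}

In particular, $\M w$ and $\N w$ are BUC on $[0,T]\times\R^n$ whenever $w$ is.

\section{Regularity of the Value Functions}\label{S:Reg}
The impulses cancel in the difference of two trajectories driven by the same controls. Gronwall's lemma therefore gives $\E_t|X_s-X'_s|^2\le C|\zeta-\zeta'|^2$. Since $f$ and $g$ have concave moduli of continuity, there is a modulus $\omega_0$ such that
\begin{equation}\label{E:x}
\E_t\big|\Gamma_t(\zeta;u,v)-\Gamma_t(\zeta';u,v)\big|\le\omega_0(|\zeta-\zeta'|)
\end{equation}
for all $t,u,v,\zeta,\zeta'$. Put $B=T\|f\|+\|g\|$.

\begin{proposition}\label{P:Basic}
Let $V$ be $V^-$ or $V^+$. Then $|V|\le B$ and $|V(t,x)-V(t,x')|\le\omega_0(|x-x'|)$. Moreover, $V\le\N V$ on $[0,T]\times\R^n$, and $V(T)=g_1$.
\end{proposition}
\begin{proof}
The continuity estimate follows from \eqref{E:x}. Constant maps are strategies, so for any fixed controls $u_*,v_*$,
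\begin{equation}\label{E:const}
\inf_vJ(t,x;u_*,v)\le V(t,x)\le\sup_uJ(t,x;u,v_*).
\end{equation}
The empty controls give $|V|\le B$. At $t=T$, let $v_*$ be a single move or $\emptyset$. This gives $V(T)\le\N_Tg$ and $V(T)\le\hM_Tg$. The same choices of $u_*$ give $V(T)\ge\min\{\N_Tg,\M_Tg\}$ and $V(T)\ge\min\{\N_Tg,g\}$. Hence $V(T)=g_1$.

Fix a move of player II at time $t$, with displacement $z$ and cost $\ell$. Let $z*v$ be this move followed by $v$, and let $u^\circ$ be $u$ without its impulses at time $t$. By the priority rule,
\[
J(t,x;u,z*v)=\ell+J(t,x+z;u^\circ,v).
\]
Given $\beta$, use the strategy $u\mapsto z*\beta(u^\circ)$ at $x$. This gives $V^-(t,x)\le\ell+V^-(t,x+z)$. Given $\alpha$, use the strategy $v\mapsto\alpha(z*v)^\circ$ at $x+z$. This gives the same inequality for $V^+$.
\end{proof}

The next lemma describes the game over a short interval. For $t<s\le T$ and a BUC function $\varphi$, put
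\[
R(u,v)=\Gamma_{t,s}(\zeta;u,v)+\varphi(X_{s-}).
\]
Let $S_{t,s}\varphi(x)$ be the expectation of $R(\emptyset,\emptyset)$ when $\zeta=x$. Let $A$ be the event that at least one player has an impulse in $[t,s)$.

\begin{lemma}\label{L:Short}
Write $h=s-t$. There are a modulus $\varpi$ and, for each $\gamma>0$, constants $h_\gamma,C_\gamma>0$ with the properties below. They depend on $\varphi$ only through a bound on $\|\varphi\|$ and a modulus of continuity.
\begin{enumerate}[\upshape(i)]
\item $\E_tR(u,\emptyset)\le\hM_t\varphi(\zeta)+\varpi(h)$. If $v$ is a single move at time $t$, with displacement $z$ and cost $\ell$, then
\[
\E_tR(u,v)\le\hM_t\varphi(\zeta+z)+\ell+\varpi(h).
\]
\item $\E_tR(\emptyset,v)\ge\hN_t\varphi(\zeta)-\varpi(h)$. If $u$ is a single move at time $t$, with displacement $y$ and cost $\ell$, then
\[
\E_tR(u,v)\ge\min\{\N_t\varphi(\zeta),\;\hN_t\varphi(\zeta+y)-\ell\}-\varpi(h).
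\]
\item If $h\le h_\gamma$, then
\begin{align*}
\E_tR(u,\emptyset)&\le S_{t,s}\varphi(\zeta)+\big(\M_t\varphi(\zeta)-\varphi(\zeta)+\gamma\big)\PP_t(A)+C_\gamma h^2,\\
\E_tR(\emptyset,v)&\ge S_{t,s}\varphi(\zeta)+\big(\N_t\varphi(\zeta)-\varphi(\zeta)-\gamma\big)\PP_t(A)-C_\gamma h^2.
\end{align*}
\end{enumerate}
If $\varphi=w(s)$ for a fixed BUC function $w$ on $[0,T]\times\R^n$, then $\varphi$ may be replaced by $w(t)$ on the right-hand sides, except in $S_{t,s}\varphi$.
\end{lemma}
\begin{proof}
Let $\Delta=\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dW_r$. Since $b$ and $\sigma$ are bounded, $\E_t|\Delta|^4\le Ch^2$ for all controls. Let $Y$ and $\ell_1$ be the total displacement and cost of the effective impulses of player I in $[t,s)$. Let $Z$ and $\ell_2$ be those of player II. If $\omega_\varphi$ is a bounded concave modulus of $\varphi$, then
\[
\big|R(u,v)-\big(\varphi(\zeta+Y+Z)-\ell_1+\ell_2\big)\big|\le\|f\|h+\omega_\varphi(|\Delta|).
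\]
Parts (i) and (ii) now follow from Lemma \ref{L:Op}(iii). The two terms of the minimum in (ii) correspond to the move being cancelled or effective.

For (iii), note that $\E_tR(\emptyset,\emptyset)=S_{t,s}\varphi(\zeta)$ and that $R(u,\emptyset)=R(\emptyset,\emptyset)$ off $A$. Let $\Delta^0$ be the increment $\Delta$ of the uncontrolled state. On $A$,
\[
R(u,\emptyset)-R(\emptyset,\emptyset)\le\M_t\varphi(\zeta)-\varphi(\zeta)+K_\varphi\omega(h)+2\|f\|h+\omega_\varphi(|\Delta|)+\omega_\varphi(|\Delta^0|).
\]
Choose $h_\gamma$ with $K_\varphi\omega(h_\gamma)+2\|f\|h_\gamma\le\gamma/2$, and use $\omega_\varphi(r)\le\gamma/4+C'_\gamma r^4$. The second inequality is symmetric. The last assertion holds because $\|w(s)-w(t)\|\to0$ uniformly as $h\to0$.
\end{proof}

\section{Dynamic Programming Principle}\label{S:DPP}
A strategy on $[s,T]$ may depend on the noise before time $s$. We first show that this gives no advantage. For $\beta\in\mathcal B_s$ and an $\F_s$-measurable $\zeta$, put
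\[
H(\zeta,\beta)=\esssup_{u\in\mathcal U_s}\E_s\Gamma_s(\zeta;u,\beta(u))\ \ge-B .
\]

\begin{lemma}\label{L:Cond}
\begin{enumerate}[\upshape(i)]
\item $\sup_u\E\,\Gamma_s(\zeta;u,\beta(u))\ge\E V^-(s,\zeta)$ for all $\zeta$ and $\beta$.
\item For all $x\in\R^n$ and $\eps>0$ there is $\beta\in\mathcal B_s$ with $H(x,\beta)\le V^-(s,x)+\eps$ a.s.
\end{enumerate}
The symmetric statements hold for $V^+$.
\end{lemma}
\begin{proof}
Let $E\in\F_s$, and let $u''$ equal $u$ on $E$ and $u'$ off $E$. By Definition \ref{D:Control}, $\beta(u'')$ equals $\beta(u)$ on $E$ and $\beta(u')$ off $E$. So the family defining $H$ is directed upwards, and
\begin{equation}\label{E:dir}
\E H(\zeta,\beta)=\sup_u\E\,\Gamma_s(\zeta;u,\beta(u)).
\end{equation}

\emph{Claim. If $E=\{H(x,\beta)\le a\}$ has positive probability, there is $\beta'\in\mathcal B_s$ with $H(x,\beta')\le a$ a.s.}

For $s=0$ take $\beta'=\beta$. For $s>0$ write $(\Omega,\PP)=(\Omega'\times\Omega'',\PP'\otimes\PP'')$, where the factors carry the path up to $s$ and the increments after $s$. Up to a null set, $E=E'\times\Omega''$ with $E'$ Borel. Any two atomless Borel probability measures on standard Borel spaces are Borel isomorphic \cite[Theorem 17.41]{Ke}. Hence there is a Borel isomorphism $\theta\colon\Omega'\to E'$ carrying $\PP'$ to $\PP'(\cdot\,|E')$. The map $\Theta=\theta\times\mathrm{id}\colon\Omega\to E$ carries $\PP$ to $\PP(\cdot\,|E)$ and leaves the increments of $W$ after $s$ unchanged. For $r\ge s$, it identifies $\F_r$ with the trace of $\F_r$ on $E$.

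For $u\in\mathcal U_s$, let $\tilde u$ equal $u\circ\Theta^{-1}$ on $E$ and $\emptyset$ off $E$. Put $\beta'(u)=\beta(\tilde u)\circ\Theta$. By the properties of $\Theta$, both $\tilde u$ and $\beta'(u)$ are controls, and $\beta'$ is nonanticipative. Composition with $\Theta$ commutes with stochastic integration on $[s,T]$, so pathwise uniqueness gives
\[
\Gamma_s(x;u,\beta'(u))=\Gamma_s(x;\tilde u,\beta(\tilde u))\circ\Theta .
\]
Composition with $\Theta$ also commutes with $\E_s$, which is integration over $\Omega''$. Therefore $\E_s\Gamma_s(x;u,\beta'(u))\le H(x,\beta)\circ\Theta\le a$. This proves the claim.

If $\beta$ is $\eps$-optimal at $(s,x)$, then by \eqref{E:dir} the claim applies with $a=V^-(s,x)+\eps$. This gives (ii). The claim also shows that $H(x,\beta)\ge V^-(s,x)$ a.s., for all $x$ and $\beta$. By \eqref{E:x},
\[
H(\zeta,\beta)\ge V^-(s,\zeta)-2\omega_0(|\zeta-x|)\quad\text{a.s., for all }x\in\mathbb Q^n .
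\]
Hence $H(\zeta,\beta)\ge V^-(s,\zeta)$, and (i) follows from \eqref{E:dir}. The argument does not depend on who has priority, so it also applies to $V^+$.
\end{proof}

\begin{theorem}\label{T:DPP}
For $0\le t<s\le T$ and $x\in\R^n$,
\begin{align*}
V^-(t,x)&=\inf_{\beta\in\mathcal B_t}\sup_{u\in\mathcal U_t}\E\big[\Gamma_{t,s}(x;u,\beta(u))+V^-(s,X_{s-})\big],\\
V^+(t,x)&=\sup_{\alpha\in\mathcal A_t}\inf_{v\in\mathcal V_t}\E\big[\Gamma_{t,s}(x;\alpha(v),v)+V^+(s,X_{s-})\big].
\end{align*}
\end{theorem}
\begin{proof}
Let $u^s$ consist of the impulses of $u$ in $[s,T]$. For $u'\in\mathcal U_s$, let $u\oplus u'$ consist of the impulses of $u$ before $s$, followed by those of $u'$. We have
\[
\Gamma_t(x;u,v)=\Gamma_{t,s}(x;u,v)+\Gamma_s(X_{s-};u^s,v^s).
\]

Fix $\beta$ and $u$. The control $\beta(u\oplus u')$ agrees with $\beta(u)$ before $s$, and $u'\mapsto\beta(u\oplus u')^s$ belongs to $\mathcal B_s$. Lemma \ref{L:Cond}(i) gives
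\[
\sup_{u'}J(t,x;u\oplus u',\beta(u\oplus u'))\ge\E\big[\Gamma_{t,s}(x;u,\beta(u))+V^-(s,X_{s-})\big].
\]
This proves the inequality $\ge$ for $V^-$.

Conversely, partition $\R^n$ into countably many nonempty Borel sets $O_i$ of diameter at most $\eps$. Pick $x_i\in O_i$, and let $\beta_i$ be given by Lemma \ref{L:Cond}(ii) at $x_i$. For $\beta\in\mathcal B_t$ define $\beta^*(u)=\beta(u)\oplus\beta_i(u^s)$ on $\{X_{s-}\in O_i\}$, where $X$ is driven by $(u,\beta(u))$. Since $H(x_i,\beta_i)\le B+\eps$,
\[
\E_s[\text{cost of }\beta_i(u^s)]\le2B+\eps+\E_s[\text{cost of }u^s]
\]
for every $i$. Hence $\beta^*(u)\in\mathcal V_t$. The map $\beta^*$ is nonanticipative, because $u$ and $u'$ produce the same $X_{s-}$ on $\{D(u,u')\ge s\}$. By \eqref{E:x},
\[
J(t,x;u,\beta^*(u))\le\E\big[\Gamma_{t,s}(x;u,\beta(u))+V^-(s,X_{s-})\big]+\eps+2\omega_0(\eps).
\]
This proves the inequality $\le$.

For $V^+$ one change is needed, since the cost estimate covers only effective impulses. Before pasting, delete from $\alpha_i(v^s)$ the impulses cancelled by $v^s$. This preserves both the gain and nonanticipativity.
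\end{proof}

As in \eqref{E:const}, it follows that for $V=V^\pm$, $\varphi=V(s)$, $\zeta=x$ and any fixed $u_*,v_*$,
\begin{equation}\label{E:const2}
\inf_v\E R(u_*,v)\le V(t,x)\le\sup_u\E R(u,v_*).
\end{equation}

\begin{corollary}\label{C:Time}
Let $V$ be $V^-$ or $V^+$. If $V(T)$ is replaced by $G$, then $V$ is BUC on $[0,T]\times\R^n$, and $V(t)$ is a $t$-potential for every $t$.
\end{corollary}
\begin{proof}
In this proof $V(T)=g_1$, and $\varpi$ denotes the value at $s-t$ of a modulus that depends only on the data and may change from line to line. Combine \eqref{E:const2} with Lemma \ref{L:Short}(i)--(ii), Lemma \ref{L:Op}(iii) and the identity $\hN_sV(s)=V(s)$. For $t<s\le T$ we obtain
\begin{gather}
V(s)-\varpi\le V(t)\le\hM_sV(s)+\varpi,\label{E:t1}\\
V(t)\ge\min\{\N_sV(s),\M_sV(s)\}-\varpi.\label{E:t2}
\end{gather}
The term $\N_sV(s)$ accounts for cancellation. We remove it by letting player I try repeatedly. Fix an integer $K\ge1$ with $Kk\ge2B$. Put $t_j=t+j(s-t)/K$ and $\psi=\M_sV(s)$. Apply \eqref{E:t2} on $[t_j,t_{j+1}]$ and the left half of \eqref{E:t1} on $[t_{j+1},s]$. This gives
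\[
V(t_j)\ge\min\{\N_sV(t_{j+1}),\psi\}-\varpi .
\]
By Lemma \ref{L:Op}(ii), $\N_s\min\{\psi,a\}\ge\min\{\psi,a+k\}$ for every constant $a$. Backward induction yields
\[
V(t_j)\ge\min\{\psi,-B+(K-j)k\}-(K-j)\varpi .
\]
As $\psi\le B$, we get $V(t)\ge\psi-K\varpi$. Together with \eqref{E:t1}, this shows
\begin{equation}\label{E:t3}
\|V(t)-\hM_sV(s)\|\le\varpi .
\end{equation}
By Lemma \ref{L:Op}(ii), $\hM_sV(s)$ is an $s$-potential. Letting $s\downarrow t$, we see that $V(t)$ is a $t$-potential for $t<T$. Consequently $\hM_sV(s)$ equals $V(s)$ for $s<T$, and it equals $G$ for $s=T$. Now \eqref{E:t3} gives uniform continuity in time.
\end{proof}

From now on, $V^\pm$ denote these continuous versions, equal to $G$ at time $T$. The original functions also agree at time $T$, so the existence of a value is not affected.

\begin{rmk}
In general $G$ does not satisfy the relaxed terminal condition
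\[
\max\{\min[G-g,G-\M_TG],G-\N_TG\}=0
\]
used in the arXiv version of \cite{Co}. For $\sU=\sV=\R$, $c=2$, $\chi=1$ and $g=2\sin x$, we find $G\equiv-1$, and the left-hand side equals $-1$ at $x=0$. The reason is that player II can answer an impulse at time $T$ only by paying to cancel it.
\end{rmk}

\section{Hamilton-Jacobi-Bellman-Isaacs Equation}\label{S:HJBI}
\begin{definition}
A BUC function $V$ on $[0,T]\times\R^n$ is a \emph{subsolution} of \eqref{E:HJBI} if $V(T)\le G$ and
\[
\max\big\{\min[-\partial_t\phi-\mathcal L\phi-f,\;V-\M V],\;V-\N V\big\}\le0
\]
at every local maximum point of $V-\phi$ in $[0,T)\times\R^n$, for every $\phi\in C^{1,2}$. \emph{Supersolutions} are defined with the opposite inequalities and local minima. A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

Consider the linear equation
\begin{equation}\label{E:lin}
-\partial_tw-\mathcal Lw-f=0 .
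\end{equation}
The obstacles are continuous, and the points at which a test function exists are dense. So on $[0,T)\times\R^n$ the definition amounts to the following.
\begin{itemize}
\item A subsolution $V$ satisfies $V\le\N V$ and is a viscosity subsolution of \eqref{E:lin} in the open set $\{V>\M V\}$.
\item In the open set $\{U<\N U\}$, a supersolution $U$ satisfies $U\ge\M U$ and is a viscosity supersolution of \eqref{E:lin}.
\end{itemize}
We use two standard facts about \eqref{E:lin}; see \cite{CIL} and \cite[Chapter 4]{Ph}. First, for BUC $\varphi$, the function $(t,x)\mapsto S_{t,s}\varphi(x)$ is a BUC viscosity solution. Second, let $w$ be BUC on $[t,s]\times\R^n$ and a viscosity supersolution in $(t,s)\times\R^n$. Then $w(t)\ge S_{t,s}w(s)$. The reverse inequality holds for subsolutions.

\begin{theorem}\label{T:Exist}
Both $V^-$ and $V^+$ are solutions of \eqref{E:HJBI}.
\end{theorem}
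\begin{proof}
Let $V=V^\pm$. By Corollary \ref{C:Time}, $\M V\le V\le\N V$ and $V(T)=G$. Suppose that $t<T$ and $V(t,x)-\M V(t,x)=\gamma>0$. By \eqref{E:const2} with $v_*=\emptyset$ and Lemma \ref{L:Short}(iii),
\[
V(t,x)\le S_{t,t+h}V(t+h)(x)+C_\gamma h^2
\]
for small $h$. Let $V-\phi$ have a local maximum equal to $0$ at $(t,x)$. We may assume that $\phi$ and its derivatives are bounded. For the uncontrolled state, $\PP(|X_{t+h}-x|>r)=O(h^2)$ for each $r>0$. So the inequality holds with $\phi$ in place of $V$ and a larger constant. Apply It\^o's formula, divide by $h$ and let $h\downarrow0$. This gives $-\partial_t\phi-\mathcal L\phi-f\le0$ at $(t,x)$. Where $V<\N V$, the same argument with $u_*=\emptyset$ gives the supersolution inequality.
\end{proof}

To prove extremality, we turn an arbitrary supersolution into a strategy of player II, and an arbitrary subsolution into a strategy of player I.

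\begin{lemma}\label{L:Local}
Let $U$ be a supersolution, $V$ a subsolution and $\gamma>0$. There are $C,r>0$ such that, whenever $0<h\le r$ and $t+h\le T$,
\begin{align*}
U(t,x)\le\N U(t,x)-\gamma\quad&\Longrightarrow\quad U(t,x)\ge S_{t,t+h}U(t+h)(x)-Ch^2,\\
V(t,x)\ge\M V(t,x)+\gamma\quad&\Longrightarrow\quad V(t,x)\le S_{t,t+h}V(t+h)(x)+Ch^2.
\end{align*}
\end{lemma}
\begin{proof}
We prove the first implication; the second is symmetric. By uniform continuity there is $r\in(0,1]$, independent of $(t,x)$, such that $U<\N U$ on the cylinder $[t,t+h]\times\bar B_r(x)$. Put $a=2\|b\|+3\|\sigma\|^2$ and $\psi(t',x')=|x'-x|^2+a(t+h-t')$. On the cylinder,
\[
(\partial_t+\mathcal L)\psi^2=2\psi\big(-a+2\langle b,x'-x\rangle+|\sigma|^2\big)+4|\sigma'(x'-x)|^2\le0 .
\]
The function $w_0(t')=\|U\|+\|f\|(t+h-t')$ is a supersolution of \eqref{E:lin}. Choose $K$ with $K(r/2)^4\ge2\|U\|+T\|f\|$. Let $w=\min\{U+K\psi^2,w_0\}$ on the cylinder and $w=w_0$ outside it. Then $w=w_0$ for $|x'-x|\ge r/2$, so $w$ is a BUC supersolution of \eqref{E:lin} in $(t,t+h)\times\R^n$. Also $w(t+h)\ge U(t+h)$. Therefore
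\[
U(t,x)+Ka^2h^2\ge w(t,x)\ge S_{t,t+h}U(t+h)(x).\qedhere
\]
\end{proof}

A \emph{rule} at time $t$ is a Borel map, with countably many values, that assigns to each state either a move or no move. A player \emph{follows} it on $[t,s)$ by applying it to $X_{t-}$ at time $t$ and making no other impulse before $s$.

\begin{lemma}\label{L:Rule}
Let $U$ be a supersolution and $\gamma\in(0,1]$. There are $h(\gamma)>0$ and, for each $t<T$, a rule of player II whose moves cost at most $2\|U\|+1$, with the following property. If $0<s-t\le h(\gamma)$ and player II follows the rule on $[t,s)$, then for all $\zeta$ and $u$,
\[
\E_t\big[\Gamma_{t,s}+U(s,X_{s-})\big]\le U(t,\zeta)+\gamma(s-t)+2\gamma\,\PP_t(A).
\]
For a subsolution $V$, player I has rules whose moves cost at most $2\|V\|+1$ and which give, for all $\zeta$ and $v$,
\[
\E_t\big[\Gamma_{t,s}+V(s,X_{s-})\big]\ge V(t,\zeta)-\gamma(s-t)-2\gamma\,\PP_t(A).
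\]
\end{lemma}
\begin{proof}
For $t<T$ a supersolution satisfies $U\ge\min\{\N U,\hM U\}$. Applying $\N$ repeatedly and using Lemma \ref{L:Op}(i), we get $\N U\ge\min\{\N^jU,\N\hM U\}$ for every $j$. Since $\N^jU\ge jk-\|U\|$, it follows that $\N U\ge\N\hM U$.

Let $O=\{x:U(t,x)>\N U(t,x)-\gamma\}$. For each $x\in O$ there is thus a move, with displacement $z$ and cost $\ell$, such that
\[
\hM U(t,x+z)+\ell<U(t,x)+\gamma .
\]
In particular $\ell\le2\|U\|+1$. For a fixed move this inequality defines an open set of states, so countably many moves suffice for all of $O$. The rule uses the first suitable one on $O$, and makes no move off $O$.

On $\{\zeta\in O\}$ we have $\PP_t(A)=1$, and Lemma \ref{L:Short}(i) gives the bound $U(t,\zeta)+\gamma+\varpi(s-t)$. On $\{\zeta\notin O\}$ we have $\M U(t,\zeta)\le U(t,\zeta)$. There Lemmas \ref{L:Short}(iii) and \ref{L:Local} give the bound $U(t,\zeta)+\gamma\PP_t(A)+C(s-t)^2$. Both bounds imply the claim if $h(\gamma)$ is small.

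For $V$, let $O=\{x:V(t,x)<\M V(t,x)+\gamma\}$. On $O$, select in the same way moves with $V(t,x+y)-\ell>V(t,x)-\gamma$. Since $V\le\N V$, Lemma \ref{L:Short}(ii) gives the lower bound $V(t,\zeta)-\gamma-\varpi(s-t)$ on $\{\zeta\in O\}$. On the complement, use $V\le\N V$ and Lemmas \ref{L:Short}(iii) and \ref{L:Local} as before.
\end{proof}

\begin{theorem}\label{T:Ext}
Every supersolution $U$ of \eqref{E:HJBI} satisfies $V^-\le U$, and every subsolution $V$ satisfies $V\le V^+$. Thus $V^-$ is the smallest solution and $V^+$ is the largest, and the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the game has a value;
\item equation \eqref{E:HJBI} has exactly one solution;
\item every subsolution lies below every supersolution.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $t<s<T$, $x\in\R^n$ and $\eps\in(0,1)$. Put $\gamma_m=2^{-m}\eps$.

\emph{Step 1: the strategy.} Player II uses a time grid that is adjusted after each impulse. Given $u\in\mathcal U_t$, put $s_0=t$ and $m_0=0$. If $s_j<s$, let
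\[
s_{j+1}=\min\{s_j+h(\gamma_{m_j}),s\},
\]
and let player II follow on $[s_j,s_{j+1})$ the rule of Lemma \ref{L:Rule} with $\gamma=\gamma_{m_j}$. Let $A_j$ be the event that some player has an impulse in this interval, and put $m_{j+1}=m_j+\one_{A_j}$. Once $s_j=s$, the sequences stay constant and player II makes no further impulse. Let $\beta(u)$ be the resulting list of impulses. The decision at $s_j$ involves only the noise and the impulses of $u$ before $s_j$, so $\beta$ is nonanticipative.

For each $j$ the pair $(s_j,m_j)$ takes finitely many values, and $\{s_j=r,\,m_j=m\}\in\F_r$. We apply Lemma \ref{L:Rule} on each of these events and sum. The counter $m_i$ increases whenever $A_i$ occurs, so $\sum_i\gamma_{m_i}\one_{A_i}\le2\eps$. Hence, for every $j$,
\begin{equation}\label{E:sum}
\E\big[\Gamma_{t,s_j}+U(s_j,X_{s_j-})\big]\le U(t,x)+(T+4)\eps .
\end{equation}

\emph{Step 2: admissibility.} The functions $f$ and $U$ are bounded, and $u$ has finite expected cost. So \eqref{E:sum} bounds the expected cost paid by player II before $s_j$, uniformly in $j$. By monotone convergence $\beta(u)\in\mathcal V_t$, and thus $\beta\in\mathcal B_t$. Since costs are at least $k$, both players make finitely many impulses a.s. Hence $m_j$ is eventually constant, and then $s_j=s$ for large $j$.

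\emph{Step 3: conclusion.} By dominated convergence, \eqref{E:sum} holds with $s$ in place of $s_j$. Theorem \ref{T:DPP} gives
\[
V^-(t,x)\le U(t,x)+(T+4)\eps+\sup_{\R^n}\big(V^-(s)-U(s)\big).
\]
As $s\uparrow T$, the last term tends to $\sup(G-U(T))\le0$. Letting $\eps\downarrow0$ gives $V^-\le U$.

The proof of $V\le V^+$ is the same, except that the analogue of \eqref{E:sum} bounds only the cost of the effective impulses of player I. Each impulse of $v$ cancels at most one move, and each move costs at most $2\|V\|+1$. So the cancelled impulses also have finite expected cost. The remaining assertions follow from Theorem \ref{T:Exist}.
\end{proof}

\section{Uniqueness}\label{S:Uniq}
We show that a gap between $V^-$ and $V^+$ forces arbitrarily long sequences of almost optimal moves, along which the marginal costs of the two players are opposite.

\begin{definition}\label{D:Crit}
Fix $t$, a $t$-potential $\varphi$, a vector $p\in\R^n$ and $\Lambda>0$. For $y\in\bU$, the pair $(x,x+y)$ is an \emph{$\eps$-step of player I} if
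\begin{align}
\varphi(x+y)-\varphi(x)&\ge\bar c(t,y)-\eps,\label{E:I1}\\
\bar c(t,y')-\bar c(t,y)&\ge\langle p,y'-y\rangle-\Lambda|y'-y|^2-\eps\quad\text{for all }y'\in\bU.\label{E:I2}
\end{align}
For $z\in\bV$, the pair $(x,x+z)$ is an \emph{$\eps$-step of player II} if
\begin{align}
\varphi(x)-\varphi(x+z)&\ge\bar\chi(t,z)-\eps,\label{E:II1}\\
\bar\chi(t,z')-\bar\chi(t,z)&\ge-\langle p,z'-z\rangle-\Lambda|z'-z|^2-\eps\quad\text{for all }z'\in\bV.\label{E:II2}
\end{align}
An \emph{$\eps$-chain} is a finite sequence of $\eps$-steps, each starting where the previous one ends. The time $t$ is \emph{critical} if, for some triple $(\varphi,p,\Lambda)$, there are arbitrarily long $\eps$-chains for every $\eps>0$.
\end{definition}

This notion does not involve $b,\sigma,f$ or $g$. For $\lambda>-k$ the costs $(c+\lambda,\chi)$ satisfy (H$_{c,\chi}$). Let $V^\pm_\lambda$, $\M^\lambda$ and $G_\lambda$ be the corresponding objects.

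\begin{lemma}\label{L:Key}
Let $\lambda\ge0$, and suppose that $V^+_\lambda>V^-$ at some point. Then $\lambda=0$, and uncountably many times are critical.
\end{lemma}
\begin{proof}
Write $V=V^+_\lambda$ and $U=V^-$. We have $\M^\lambda\le\M-\lambda$, and hence $G_\lambda\le G$. By Corollary \ref{C:Time}, $V\le\N V$ and $\M U\le U\le\N U$.

\emph{Step 1: choice of the time.} Let $(V-U)(t_0,x_0)=3a>0$ and $\kappa=a/T$. Choose $\Lambda_0>0$ such that, for all $t,x,x'$,
\[
|f(t,x)-f(t,x')|\le\tfrac\kappa2+\Lambda_0|x-x'|^2,\qquad|G(x)-G(x')|\le a+\Lambda_0|x-x'|^2 .
\]
Let $L=1+2\,\mathrm{Lip}(b)+\mathrm{Lip}(\sigma)^2$ and $\Lambda_t=\Lambda_0e^{L(T-t)}$. Put
\[
\Psi(t,x,x')=V(t,x)-U(t,x')-\Lambda_t|x-x'|^2,\qquad\mu(t)=\sup_{x,x'}\Psi(t,x,x').
\]
The supremum may be restricted to $\Lambda_0|x-x'|^2\le2\|U\|$, so $\mu$ is continuous. The function $\mu(t)-\kappa(T-t)$ is at least $2a$ at $t_0$ and at most $a$ at $T$. For each level in $(a,2a)$, consider the last time at which it equals that level. This gives uncountably many times $t<T$ such that
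\begin{equation}\label{E:decay}
\mu(t)>0\quad\text{and}\quad\mu(t+h)\le\mu(t)-\kappa h\quad\text{for }0<h\le T-t .
\end{equation}
Fix one of them and omit it from the notation. Put $Q(x,x')=\mu(t)-\Psi(t,x,x')\ge0$.

\emph{Step 2: near a maximum, an obstacle is almost active.} We claim that for every $\gamma>0$ there is $\delta(\gamma)\in(0,\gamma]$ such that $Q(x,x')\le\delta(\gamma)$ implies
\begin{equation}\label{E:alt}
V(x)<\M^\lambda V(x)+\gamma\qquad\text{or}\qquad U(x')>\N U(x')-\gamma .
\end{equation}
Let $X$ and $X'$ be the uncontrolled states started at time $t$ from $x$ and $x'$. By It\^o's formula and the choice of $L$,
\[
\E\Big[\Lambda_{t+h}|X_{t+h}-X'_{t+h}|^2+\int_t^{t+h}\Lambda_r|X_r-X'_r|^2\,dr\Big]\le\Lambda_t|x-x'|^2 .
\]
Suppose that \eqref{E:alt} fails. Apply Lemma \ref{L:Local} to $V$ and to $U$, each with its own costs. For small $h$,
\begin{align*}
V(x)-U(x')&\le\E\Big[\int_t^{t+h}\big(f(r,X_r)-f(r,X'_r)\big)dr\\
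&\qquad\qquad+V(t+h,X_{t+h})-U(t+h,X'_{t+h})\Big]+Ch^2\\
&\le\tfrac\kappa2h+\mu(t+h)+\Lambda_t|x-x'|^2+Ch^2 .
\end{align*}
By \eqref{E:decay}, $Q(x,x')\ge\kappa h/2-Ch^2$. Neither $C$ nor the range of $h$ depends on $(x,x')$, so the claim follows by fixing a small $h$.

\emph{Step 3: one step.} Let $Q(x,x')\le\delta(\gamma)$, and put $p=2\Lambda_t(x-x')$. The inequalities $Q(x+e,x')\ge0$ and $Q(x,x'+e)\ge0$ give, for all $e\in\R^n$,
\begin{align}
V(x+e)-V(x)&\le\gamma+\langle p,e\rangle+\Lambda_t|e|^2,\label{E:touchV}\\
U(x')-U(x'+e)&\le\gamma-\langle p,e\rangle+\Lambda_t|e|^2.\label{E:touchU}
\end{align}

In the first case of \eqref{E:alt}, choose $y\in\bU$ with $V(x+y)-V(x)>\bar c(y)+\lambda-\gamma$. Since $U(x'+y)-U(x')\le\bar c(y)$,
\begin{equation}\label{E:QI}
0\le Q(x+y,x'+y)\le2\gamma-\lambda .
\end{equation}
If $\lambda=0$, then $V$ is a $t$-potential. For $y'\in\bU$ and $e=y-y'$ we then have
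\[
V(x+e)\ge V(x+y)-\bar c(y')>V(x)+\bar c(y)-\bar c(y')-\gamma .
\]
With \eqref{E:touchV}, this shows that $(x,x+y)$ is a $2\gamma$-step of player I for $(V,p,\Lambda_t)$.

In the second case, choose $z\in\bV$ with $U(x')-U(x'+z)>\bar\chi(z)-\gamma$. We have
\[
0\le Q(x+z,x'+z)=Q(x,x')+[V(x)-V(x+z)]-[U(x')-U(x'+z)] .
\]
Since $V(x)-V(x+z)\le\bar\chi(z)$, it follows that
\begin{equation}\label{E:QII}
Q(x+z,x'+z)\le2\gamma\qquad\text{and}\qquad V(x)-V(x+z)\ge\bar\chi(z)-2\gamma .
\end{equation}
For $z'\in\bV$ and $e=z-z'$,
\[
U(x'+e)\le U(x'+z)+\bar\chi(z')<U(x')-\bar\chi(z)+\bar\chi(z')+\gamma .
\]
With \eqref{E:touchU}, this gives \eqref{E:II2} with $\eps=2\gamma$. So if $\lambda=0$, then $(x,x+z)$ is a $2\gamma$-step of player II for $(V,p,\Lambda_t)$.

\emph{Step 4: iteration.} Given $m\ge1$, put $\gamma_m=1/(2m)$ and $\gamma_{j-1}=\delta(\gamma_j)/2$ for $j=m,\dots,2$. Start from a pair with $Q\le\delta(\gamma_1)$, and apply Step 3 with $\gamma_1,\dots,\gamma_m$ in turn. This is possible because $Q\le2\gamma_j=\delta(\gamma_{j+1})$ after the $j$-th step. The difference $x-x'$ never changes, so all $m$ steps have the same vector $p=p_m$.

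Suppose that $\lambda>0$, and take $1/m<\min\{\lambda,k/2\}$. By \eqref{E:QI} the first case never occurs. By \eqref{E:QII} each step then lowers $V$ by at least $k/2$. For large $m$ this contradicts the boundedness of $V$. Hence $\lambda=0$.

For each $m$ we now have a $(1/m)$-chain of length $m$ for $(V,p_m,\Lambda_t)$. Since $Q\le1$ and $\mu(t)>0$, we have $\Lambda_t|x-x'|^2\le\|V\|+\|U\|+1$. So $p_m\to p$ along a subsequence. Because $|\langle p_m-p,e\rangle|\le|e|^2+|p_m-p|^2$, the $m$-th chain is a $(1/m+|p_m-p|^2)$-chain for $(V,p,\Lambda_t+1)$. Thus $t$ is critical.
\end{proof}

\begin{theorem}[Comparison Theorem]\label{T:Comp}
Suppose that at most countably many times are critical. Then every subsolution of \eqref{E:HJBI} lies below every supersolution. The game has a value, and it is the unique solution of \eqref{E:HJBI}.
\end{theorem}
\begin{proof}
Lemma \ref{L:Key} with $\lambda=0$ gives $V^+\le V^-$. Apply Theorem \ref{T:Ext}.
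\end{proof}

The next result needs only the standing assumptions.

\begin{theorem}\label{T:Gen}
If $-k<\lambda<\lambda'$, then $V^+_{\lambda'}\le V^-_\lambda\le V^+_\lambda$. For all but countably many $\lambda>-k$, the game with costs $(c+\lambda,\chi)$ has a value, and its HJBI equation satisfies the comparison principle.
\end{theorem}
\begin{proof}
The inequalities follow from Lemma \ref{L:Key}, applied with $c+\lambda$ as the unperturbed cost, and from Theorem \ref{T:Ext}. Let $(t_i,x_i)$ be a dense sequence. The functions $\lambda\mapsto V^+_\lambda(t_i,x_i)$ are nonincreasing, so they are all continuous outside one countable set. For $\lambda$ outside this set, letting $\lambda'\downarrow\lambda$ gives $V^+_\lambda=V^-_\lambda$ at every $(t_i,x_i)$. By continuity the equality holds everywhere. Comparison follows from Theorem \ref{T:Ext}.
\end{proof}

We now give explicit conditions. Condition (a) contains the hypotheses of \cite{Co}. Different conditions may be used at different times.

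\begin{proposition}\label{P:Cond}
A time $t$ is not critical if one of the following holds, either as stated or with the players exchanged.
\begin{enumerate}[\upshape(a)]
\item $\bU+\bV+\bU\subset\bU$, and there is $q>0$ such that, for all $y_1,y_2\in\bU$ and $z\in\bV$,
\[
\bar c(t,y_1+z+y_2)\le\bar c(t,y_1)-\bar\chi(t,z)+\bar c(t,y_2)-q .
\]
\item $-\bU\subset\bV$, and there is $q>0$ such that $\bar\chi(t,-y)\le\bar c(t,y)-q$ for all $y\in\bU$.
\item $\sup_z\bar\chi(t,z)<\inf_y\bar c(t,y)$.
\item $\sU\ne\{0\}$ is a convex cone, $\sV=-\sU$, $c(t,y)=c_0+c_1|y|$ and $\chi(t,z)=\chi_0+\chi_1|z|$, where $c_1,\chi_1\ge0$ and $(c_0,c_1)\ne(\chi_0,\chi_1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Exchanging the players amounts to replacing $(\varphi,p)$ by $(-\varphi,-p)$, so it suffices to treat the stated conditions. Suppose that $t$ is critical, with triple $(\varphi,p,\Lambda)$, and omit $t$ from the notation.

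Let $\eps\le k/2$. Split an $\eps$-chain into maximal \emph{runs} of steps by the same player. By \eqref{E:I1} and \eqref{E:II1}, a run has at most $K=4\|\varphi\|/k$ steps. Hence there are chains with arbitrarily many runs. By subadditivity, a run of player I with total displacement $y$ raises $\varphi$ by at least $\bar c(y)-K\eps$. Since $\varphi$ is a potential, a run of player II with total displacement $z$ lowers $\varphi$ by at most $\bar\chi(z)$.

(a) Three consecutive runs, of players I, II and I, raise $\varphi$ by at least $\bar c(y_1+z+y_2)+q-2K\eps$. For small $\eps$ this contradicts $\M_t\varphi\le\varphi$.

(b) A step of player I gives $\bar c(y)-\eps\le\varphi(x+y)-\varphi(x)\le\bar\chi(-y)$, which is impossible for $\eps<q$.

(c) For small $\eps$, each pair of consecutive runs raises $\varphi$ by at least a fixed positive amount. This contradicts the boundedness of $\varphi$.

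(d) The costs are subadditive, so the bars can be dropped. If $c_1=\chi_1$, then (b) applies to one of the players. It therefore suffices to show that criticality forces $c_1=\chi_1$. Put
\[
\pi=\sup\{\langle p,e\rangle:e\in\sU,\ |e|=1\}=\sup\{\langle-p,e\rangle:e\in\sV,\ |e|=1\}.
\]
For every $\eps\le k/2$ there is an $\eps$-step $(x,x+y)$ of player I. It raises $\varphi$ by at least $k/2$. By uniform continuity, $|y|\ge r$ for some $r>0$ independent of $\eps$. Let $\delta=\sqrt\eps<r$. In \eqref{E:I2} take $y'=y+\delta e$, where $e\in\sU$ and $|e|=1$. This gives $\pi\le c_1+(\Lambda+1)\delta$. Next take $y'=(1-\delta/|y|)y$. This gives $c_1\le\pi+(\Lambda+1)\delta$. Letting $\eps\downarrow0$, we obtain $c_1=\pi$. In the same way, \eqref{E:II2} gives $\chi_1=\pi$.
\end{proof}

Finally, we show that some condition on the costs is necessary.

\begin{proposition}\label{P:Mirror}
Suppose that $\sV=-\sU\ne\{0\}$ and $\chi(t,-y)=c(t,y)$ for all $t,y$. Let $g$ be a $T$-potential, and let $w(t)=S_{t,T}g$ be the expected gain without impulses. Then
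\[
V^-\le\hN w\le w\le\hM w\le V^+ .
\]
In particular, for all $b$, $\sigma$ and $T$ there is a smooth compactly supported $f=f(x)$ such that the game with $g=0$ has no value.
\end{proposition}
\begin{proof}
For these costs, the inequalities $\M_t\varphi\le\varphi$ and $\varphi\le\N_t\varphi$ are equivalent. By Lemma \ref{L:Op}(i), both $\hM w(t)$ and $\hN w(t)$ are therefore $t$-potentials. Both equal $g=G$ at time $T$. On the open set $\{\hM w>\M\hM w\}=\{w>\M w\}$, the function $\hM w$ equals $w$, which solves \eqref{E:lin}. So $\hM w$ is a subsolution. Similarly, $\hN w$ is a supersolution. The inequalities follow from Theorem \ref{T:Ext}.

For the last assertion, fix $y\in\sU\setminus\{0\}$ and a smooth compactly supported $f_0$ with $f_0(y)>f_0(0)$. Let $w_0$ correspond to $f=f_0$ and $g=0$. Since $w_0(t,x)/(T-t)\to f_0(x)$ as $t\uparrow T$, we have $w_0(t,y)>w_0(t,0)$ for some $t<T$. If $f$ is a large multiple of $f_0$, then $w(t,y)-c(t,y)>w(t,0)$. Hence $V^+(t,0)>V^-(t,0)$.
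\end{proof}

\begin{example}\label{X:ex}
Take $n=d=1$, $T=1$, $b=0$, $\sigma=\sqrt2$, $f=2\sin x$, $g=0$, $\sU=\sV=\R$ and $c=\chi=1$. Then $w(t,x)=2(1-e^{t-1})\sin x$. Proposition \ref{P:Mirror} gives, for every $x$,
\[
V^-(0,x)\le-(1-2/e)<0<1-2/e\le V^+(0,x).
\]
So \eqref{E:HJBI} has two different BUC solutions with terminal value $0$. These data satisfy assumptions (H1)--(H4) of the arXiv version of \cite{EM}, which therefore do not imply uniqueness.
\end{example}

\begin{corollary}\label{C:Affine}
Let $\sU\ne\{0\}$ be a convex cone and $\sV=-\sU$. Let $c(y)=c_0+c_1|y|$ and $\chi(z)=\chi_0+\chi_1|z|$, with $c_0,\chi_0>0$ and $c_1,\chi_1\ge0$. Fix any $b$, $\sigma$ and $T$. The game has a value for all $f$ and $g$ if and only if $(c_0,c_1)\ne(\chi_0,\chi_1)$.
\end{corollary}
\begin{proof}
If the pairs differ, apply Proposition \ref{P:Cond}(d) and Theorem \ref{T:Comp}. If they are equal, apply Proposition \ref{P:Mirror}.
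\end{proof}

\end{document}
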